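\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\GL{\operatorname{GL}}
\def\lk{\operatorname{lk}}
\def\st{\operatorname{st}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Linearity of automorphism groups]{Linearity of Automorphism Groups of Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which coherent right-angled Artin groups have a linear
automorphism group: they are $\Z^k$ and $F_2\times\Z^k$. For an
arbitrary defining graph, a single transvection of a generator by an
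adjacent noncentral generator rules out linearity over every field.
The obstruction also applies to outer automorphism groups, to free
products, and to mapping tori of closed aspherical $3$-manifolds.
\end{abstract}

\maketitle

%*********************************************************************
\section{Introduction}
\label{sec:intro}

The automorphism groups of right-angled Artin groups $A_\Gamma$ range
from $\GL_n(\Z)$ to $\Aut(F_n)$. The first is linear by definition,
while Formanek and Procesi \cite{FP} proved that the second is not
linear for $n\geq 3$. One would like to know for which graphs $\Gamma$
the group $\Aut(A_\Gamma)$ is linear. This problem is discussed by
Aramayona and Mart\'inez-P\'erez in the appendix to \cite{AMP}. In this
paper we solve it for chordal graphs, which by a theorem of Droms
\cite{Dro} are the graphs for which $A_\Gamma$ is coherent, and for all
graphs with at most five vertices.

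The answer in the chordal case is that $\Aut(A_\Gamma)$ is linear only
when $A_\Gamma$ is $\Z^k$ or $F_2\times\Z^k$. For example,
$\Aut(\Z^2*\Z)$ is not linear, and neither is $\Aut(A_T)$ for any tree
$T$ with four or more vertices. The Formanek--Procesi argument, in the
form in which it carries over to right-angled Artin groups
(Proposition~\ref{prop:FP} below), needs three pairwise nonadjacent
vertices. It says nothing about $\Z^2*\Z$, or about the path with four
vertices.

We use a different obstruction, which involves only one automorphism.
Suppose that $\tau$ sends $v$ to $vw$, where $w$ commutes with $v$ and
is fixed by $\tau$. We show that in every linear representation of the
mapping torus of $\tau$, some power of $w$ has unipotent normal closure
in the whole fixed subgroup of $\tau$. A transvection of a right-angled
Artin group fixes all generators but one, so this is a severe
restriction.

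We do not solve the problem for all graphs. For graphs with no induced
square we reduce it to the case in which there are no transvections, so
that a subgroup of finite index is generated by partial conjugations.
Our method does not apply to that case, nor to the related question of
whether the basis-conjugating automorphism group of a free group is
linear (see \cite{BM}).

The paper is organized as follows. In Section~\ref{sec:obstruction} we
state the obstruction and the main theorems, and in
Section~\ref{sec:proofs} we prove them. Section~\ref{sec:properties}
compares the obstruction with that of Formanek and Procesi and treats
small graphs. Section~\ref{sec:extensions} gives applications to outer
automorphism groups, free products, and $3$-manifold groups.

Two earlier ideas lie behind the obstruction. The first is Jacobson's
lemma \cite{Jac} that in characteristic $0$, an additive commutator of
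two matrices which commutes with one of them is nilpotent; our trace
computation is the one used to prove it. The second is the use of a
solvable subgroup to force elements to be unipotent in a way that is
incompatible with a free product structure. This was done with
Baumslag--Solitar relations by Wehrfritz \cite{Weh} and by Dru\c{t}u and
Sapir \cite{DS}. Douba and Tsouvalas \cite{DT} have recently studied
unipotent elements as an obstruction to the linearity of amalgams. In
our setting the solvable subgroup is a Heisenberg group.

%*********************************************************************
\section{The Obstruction}
\label{sec:obstruction}

A \textit{linear representation} is a homomorphism to $\GL_d(\K)$ for
some $d$ and some field $\K$, and a group is \textit{linear} if it has a
faithful one. Thus our negative results hold over all fields. Our
positive results hold over $\C$. We write $\iota_g$ for the inner
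automorphism $x\mapsto gxg^{-1}$.

\subsection{Shears}
\label{ssec:shears}

\begin{definition}
A \textit{shear} of a group $G$ is a triple $(\tau,v,w)$, with
$\tau\in\Aut(G)$ and $v,w\in G$, such that
\[
vw=wv,\qquad \tau(v)=vw,\qquad \tau(w)=w.
\]
\end{definition}

Let $G\rtimes_\tau\Z$ be the group obtained from $G$ by adjoining a
letter $t$ with $tgt^{-1}=\tau(g)$ for all $g\in G$. It maps to
$\Aut(G)$ by $g\mapsto\iota_g$ and $t\mapsto\tau$.

\begin{theorem}
\label{thm:shear}
Let $(\tau,v,w)$ be a shear of $G$, and let $H$ be a subgroup of $G$
which contains $w$ and is fixed pointwise by $\tau$. For every linear
representation $\rho$ of $G\rtimes_\tau\Z$, there is an integer
$N\geq 1$ such that $\rho$ sends the normal closure of $w^N$ in $H$ to a
group of unipotent matrices.
\end{theorem}

\noindent The proof is given in Section~\ref{ssec:pfshear}. We will
mostly use the theorem in the following form.

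\begin{corollary}
\label{cor:shear}
In the situation of Theorem~\ref{thm:shear}, suppose that for every
$N\geq 1$ the normal closure of $w^N$ in $H$ is not nilpotent. Then no
linear representation of $G\rtimes_\tau\Z$ is injective on $H$. If in
addition $H$ has trivial center, then $\Aut(G)$ is not linear.
\end{corollary}

\begin{proof}
A group of unipotent matrices is nilpotent by Kolchin's theorem, which
gives the first statement. If $H$ has trivial center, then the map
$G\rtimes_\tau\Z\to\Aut(G)$ is injective on $H$, and the second
statement follows.
\end{proof}

Both hypotheses on $H$ hold when $H$ is free of rank $2$ and $w\neq 1$.

\subsection{Right-angled Artin groups}
\label{ssec:raags}

Let $\Gamma$ be a finite simple graph. The group $A_\Gamma$ is generated
by the vertices of $\Gamma$, subject to the relations that adjacent
vertices commute. The subgroup generated by any set of vertices is the
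right-angled Artin group of the induced subgraph, and killing the other
vertices gives a retraction onto it. In particular, two distinct
nonadjacent vertices generate a free group of rank $2$.

The \textit{link} $\lk(v)$ is the set of vertices adjacent to $v$, and
the \textit{star} is $\st(v)=\lk(v)\cup\{v\}$. A \textit{cone vertex} is
one which is adjacent to all other vertices. We write $\Gamma_0$ for the
graph obtained by deleting all cone vertices of $\Gamma$; it has no cone
vertices of its own. If $\Gamma$ has $k$ cone vertices, then
$A_\Gamma=A_{\Gamma_0}\times\Z^k$, and $\Z^k$ is the center \cite{Ser}.

\begin{definition}
A vertex $w$ \textit{dominates} a vertex $v\neq w$ if
$\lk(v)\subset\st(w)$. In this case there is an automorphism of
$A_\Gamma$ which sends $v$ to $vw$ and fixes the other vertices. It is
called a \textit{transvection}.
\end{definition}

\begin{theorem}
\label{thm:aut}
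Suppose that some vertex of $\Gamma$ is dominated by an adjacent vertex
which is not a cone vertex. Then $\Aut(A_\Gamma)$ is not linear.
\end{theorem}

\begin{proof}
Let $v$ be dominated by the adjacent vertex $w$, and let $\tau$ be the
corresponding transvection. Then $(\tau,v,w)$ is a shear. Since $w$ is
not a cone vertex, there is a vertex $u\notin\st(w)$. We have $u\neq v$,
so $\tau$ fixes the free group $H=\langle w,u\rangle$ pointwise. Now
apply Corollary~\ref{cor:shear}.
\end{proof}

\subsection{The classification}
\label{ssec:classification}

A graph is \textit{chordal} if it has no induced cycle of length four or
more, and \textit{square-free} if it has no induced cycle of length
four.

\begin{theorem}
\label{thm:chordal}
Let $\Gamma$ be chordal. Then $\Aut(A_\Gamma)$ is linear if and only if
$A_\Gamma$ is isomorphic to $\Z^k$ or to $F_2\times\Z^k$ for some
$k\geq 0$.
\end{theorem}

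We deduce this from a statement about square-free graphs. Recall that a
graph has a \textit{separating intersection of links}, or \textit{SIL},
if there are distinct nonadjacent vertices $x,y$ such that deleting
$\lk(x)\cap\lk(y)$ leaves a component containing neither $x$ nor $y$.

\begin{theorem}
\label{thm:squarefree}
Let $\Gamma$ be square-free.
\begin{enumerate}
\item \label{sf1} If $\Gamma_0$ has at most two vertices, then
$\Aut(A_\Gamma)$ is linear.
\item \label{sf2} If $\Gamma_0$ has at least three vertices and one of
them dominates another, then $\Aut(A_\Gamma)$ is not linear.
\item \label{sf3} If no vertex of $\Gamma_0$ dominates another and
$\Gamma_0$ has no SIL, then $\Aut(A_\Gamma)$ is linear.
\end{enumerate}
\end{theorem}

\noindent Parts (\ref{sf1}) and (\ref{sf3}) follow from known results,
and the new statement is (\ref{sf2}). Both theorems are proved in
Section~\ref{ssec:pfclass}.

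%*********************************************************************
\section{Nonlinearity and Classification Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:shear}}
\label{ssec:pfshear}

We begin with a lemma about matrices.

\begin{lemma}
\label{lem:trace}
Let $\K$ be algebraically closed of characteristic $0$, let
$T\in\GL_d(\K)$, and let $B$ be a nilpotent $d\times d$ matrix. Suppose
that $\exp(kB)\,T$ is conjugate to $T$ for every integer $k\geq 0$. Then
$\tr(BZ)=0$ for every matrix $Z$ which commutes with $T$.
\end{lemma}

\begin{proof}
Let $O$ be the conjugacy class of $T$. As an orbit of an algebraic
group, $O$ is smooth and is open in its Zariski closure $\overline{O}$.
In characteristic $0$ the orbit map is separable, so the tangent space
to $O$ at $T$ consists of the matrices $XT-TX$, with $X$ arbitrary; see
\cite[1.8 and 6.7]{Bor}.

Since $B$ is nilpotent, $c(s)=\exp(sB)\,T$ is a polynomial map from $\K$
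to $\GL_d(\K)$. It sends the Zariski dense set of nonnegative integers
into $O$, so it sends all of $\K$ into $\overline{O}$. Hence $c^{-1}(O)$
is a Zariski open neighborhood of $0$, and $c'(0)=BT$ is tangent to $O$
at $T$. It follows that $B=X-TXT^{-1}$ for some matrix $X$. If $Z$
commutes with $T$, then
\[
\tr(BZ)=\tr(XZ)-\tr(XT^{-1}ZT)=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
We may assume that the field $\K$ is algebraically closed. Put
$T=\rho(t)$, $V=\rho(v)$, and $W=\rho(w)$. Then $W$ commutes with $T$
and $V$, and $W=V^{-1}TVT^{-1}$. By induction,
\begin{equation}
\label{eq:conj}
V^{-k}TV^k=W^kT\qquad\text{for all }k\geq 0.
\end{equation}

Let $E$ be the generalized eigenspace of $W$ for an eigenvalue
$\lambda$. Both $T$ and $V$ preserve $E$, so the restriction of $W$ to
$E$ is a commutator and has determinant $1$. Thus $\lambda^{\dim E}=1$.
It follows that $W^N$ is unipotent for some $N\geq 1$. In positive
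characteristic a unipotent matrix has finite order, so after enlarging
$N$ we have $W^N=1$, and we are done.

Suppose now that $\K$ has characteristic $0$, and let $B=\log W^N$. This
is a nilpotent matrix and a polynomial in $W$. Let $\mathcal{C}$ be the
algebra of all matrices which commute with $T$, and set
\[
\mathcal{J}=\{Y\in\mathcal{C}\,:\,\tr(YZ)=0\text{ for all }Z\in\mathcal{C}\}.
\]
By (\ref{eq:conj}), the matrix $\exp(kB)\,T=W^{Nk}T$ is conjugate to $T$
for all $k\geq 0$, so Lemma~\ref{lem:trace} gives $B\in\mathcal{J}$.

Cyclicity of the trace shows that $\mathcal{J}$ is a two-sided ideal of
$\mathcal{C}$. If $Y\in\mathcal{J}$, then $\tr(Y^j)=0$ for all
$j\geq 1$, so $Y$ is nilpotent. Hence $1+\mathcal{J}$ is a normal
subgroup of the group of units of $\mathcal{C}$, and it consists of
unipotent matrices. It contains $W^N=\exp B$. Finally, $t$ commutes with
$H$, so $\rho(H)$ lies in the group of units of $\mathcal{C}$. Therefore
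$\rho$ sends the normal closure of $w^N$ in $H$ into $1+\mathcal{J}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:chordal} and \ref{thm:squarefree}}
\label{ssec:pfclass}

We first dispose of the cone vertices.

\begin{lemma}
\label{lem:cone}
If $\Gamma$ has $n$ vertices, then there are embeddings
\[
\Aut(A_{\Gamma_0})\hookrightarrow\Aut(A_\Gamma)\hookrightarrow
\Aut(A_{\Gamma_0})\times\GL_n(\Z).
\]
\end{lemma}

\begin{proof}
The first map extends an automorphism by the identity on the center
$\Z^k$. The second is given by the actions on $A_\Gamma/\Z^k$ and on the
abelianization $\Z^n$. An automorphism in the kernel of the second map
multiplies each element by an element of $\Z^k$ which is trivial in the
abelianization. Since $\Z^k$ injects into the abelianization, such an
automorphism is the identity.
\end{proof}

Next we recall the theorem of Formanek and Procesi \cite{FP}. For a
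group $F$, let
\[
\mathcal{H}(F)=\langle F\times F,\,s \mid s(g,g)s^{-1}=(1,g)\text{ for all }g\in F\rangle.
\]
They show that in every linear representation of $\mathcal{H}(F)$, the
image of $F\times 1$ is virtually solvable. The following consequence is
known; compare \cite{AMP,BM}.

\begin{proposition}
\label{prop:FP}
If some vertex of $\Gamma$ is dominated by two distinct nonadjacent
vertices, then $\Aut(A_\Gamma)$ is not linear.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be distinct nonadjacent vertices which dominate $v$, and
let $F=\langle x,y\rangle$. Every $g\in F$ commutes with $\lk(v)$, so
there is an automorphism $\tau_g$ which sends $v$ to $vg$ and fixes the
other vertices. For $g,h\in F$ we have
\[
\tau_g\tau_h=\tau_{gh},\qquad \iota_g\tau_h=\tau_h\iota_g,\qquad
\iota_v(\iota_g\tau_g)\iota_v^{-1}=\tau_g,
\]
the last because $\tau_g\iota_v\tau_g^{-1}=\iota_v\iota_g$. Thus
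$(g,h)\mapsto\iota_g\tau_h$ and $s\mapsto\iota_v$ define a homomorphism
$\mathcal{H}(F)\to\Aut(A_\Gamma)$. It is injective on the nonabelian free
group $F\times 1$, so the theorem of Formanek and Procesi applies.
\end{proof}

Call a vertex \textit{simplicial} if any two distinct vertices of its
link are adjacent. A simplicial vertex is dominated by each of its
neighbors, and an isolated vertex is dominated by every other vertex.

\begin{proof}[Proof of Theorem~\ref{thm:squarefree}]
By Lemma~\ref{lem:cone}, we may assume that $\Gamma=\Gamma_0$, so that
there are no cone vertices.

(\ref{sf1}) Here $A_\Gamma$ is trivial or $F_2$. Dyer, Formanek, and
Grossman \cite{DFG} showed that the linearity of $\Aut(F_2)$ follows
from that of the braid group $B_4$, and Krammer \cite{Kra} proved that
$B_4$ is linear over $\C$.

(\ref{sf2}) Let $w$ dominate $v$. If they are adjacent, then
Theorem~\ref{thm:aut} applies. Suppose that they are not, so that
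$\lk(v)\subset\lk(w)$. Two distinct nonadjacent vertices $p,q\in\lk(v)$
would give an induced square $v,p,w,q$. Hence $v$ is simplicial. If $v$
has a neighbor, then that neighbor dominates $v$, and
Theorem~\ref{thm:aut} applies again.

It remains to treat the case in which $v$ is isolated. There are at
least two other vertices. If two of them are nonadjacent, then
Proposition~\ref{prop:FP} applies. Otherwise they span a complete
component of $\Gamma$. Each of them is then dominated by an adjacent
vertex, and Theorem~\ref{thm:aut} applies.

(\ref{sf3}) A \textit{partial conjugation} conjugates the vertices of
one component of $\Gamma\setminus\st(x)$ by the vertex $x$ and fixes all
other vertices. By the theorem of Laurence \cite{Lau} and Servatius
\cite{Ser}, $\Aut(A_\Gamma)$ is generated by graph symmetries,
inversions of generators, partial conjugations, and transvections. Here
there are no transvections. The symmetries and inversions generate a
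finite group, which normalizes the subgroup $P$ generated by the partial
conjugations. Thus $P$ has finite index. Since $\Gamma$ has no SIL, $P$
is itself a right-angled Artin group \cite{CRSV,KP}, and so it is linear
over $\Z$ \cite{HW}. Inducing a faithful representation of $P$ gives a
faithful representation of $\Aut(A_\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
The graph $\Gamma_0$ has at most two vertices exactly when $A_\Gamma$ is
$\Z^k$ or $F_2\times\Z^k$, and then
Theorem~\ref{thm:squarefree}(\ref{sf1}) applies. Suppose that $\Gamma_0$
has at least three vertices. It is chordal, and every nonempty chordal
graph has a simplicial vertex \cite{Dir}. Such a vertex is dominated,
whether or not it is isolated, so
Theorem~\ref{thm:squarefree}(\ref{sf2}) applies.
\end{proof}

%*********************************************************************
\section{Properties of the Obstruction}
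\label{sec:properties}

\subsection{Relation to the Formanek--Procesi group}

The smallest instance of our argument is the mapping torus $Q$ of the
transvection $v\mapsto vw$ of
$\Z^2*\Z=\langle v,w\rangle*\langle u\rangle$. It has the presentation
\[
Q=\langle v,w,u,t \mid tvt^{-1}=vw,\ [v,w]=[t,w]=[t,u]=1\rangle.
\]
Thus $Q$ is the amalgam of the integral Heisenberg group and $\Z^2$
along the cyclic group $\langle t\rangle$.

\begin{proposition}
The group $Q$ is residually finite and is not linear. It does not
contain $F_2\times F_2$, and hence does not contain $\mathcal{H}(F_2)$.
\end{proposition}

\begin{proof}
A split extension of a finitely generated residually finite group by
$\Z$ is residually finite, by Mal'cev's theorem. Nonlinearity follows
from Corollary~\ref{cor:shear} with $H=\langle w,u\rangle$. If $Q$
contained $F_2\times F_2$, then the commutator subgroups of the two
factors would be commuting nonabelian subgroups of $\Z^2*\Z$. This is
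impossible, since nontrivial elements of $\Z^2*\Z$ have abelian
centralizers.
\end{proof}

Neither hypothesis in Theorem~\ref{thm:aut} can be dropped. The linear
group $\Aut(F_2)$ contains transvections by a nonadjacent vertex which
is not a cone vertex, and the linear group $\Aut(F_2\times\Z)$ contains
transvections by an adjacent cone vertex.

\subsection{Small graphs}

Together, the two obstructions account for all graphs with at most five
vertices.

\begin{proposition}
If $\Gamma_0$ has at most five vertices, then $\Aut(A_\Gamma)$ is linear
if and only if $\Gamma_0$ is empty, a pair of nonadjacent vertices, a
$4$-cycle, or a $5$-cycle.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cone} we may take $\Gamma=\Gamma_0$. The chordal case
is Theorem~\ref{thm:chordal}. The $5$-cycle has no dominated vertex and
no SIL, so Theorem~\ref{thm:squarefree}(\ref{sf3}) applies to it. For
the $4$-cycle, $\Aut(F_2\times F_2)$ contains
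$\Aut(F_2)\times\Aut(F_2)$ with index $2$, and so it is linear.

In the remaining cases, $\Gamma$ consists of an induced square $a,b,c,d$
and a fifth vertex $e$ with at most three neighbors. Up to symmetry,
$\lk(e)$ is one of $\emptyset$, $\{a,c\}$, $\{b\}$, $\{a,b\}$,
$\{a,b,c\}$. In the first two cases $e$ is dominated by both $b$ and
$d$, and Proposition~\ref{prop:FP} applies. In the last three, $e$ is
dominated by the adjacent vertex $b$, and Theorem~\ref{thm:aut} applies.
\end{proof}

%*********************************************************************
\section{Extensions of the Obstruction}
\label{sec:extensions}

\subsection{Outer automorphism groups}

Inner automorphisms are trivial in $\Out(A_\Gamma)$, but partial
conjugations can take their place.

\begin{theorem}
\label{thm:out}
Let $v$ be dominated by an adjacent vertex $w$, and let $u\notin\st(w)$.
Suppose that some nonempty set $C$ of vertices spans a component of
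$\Gamma\setminus\st(x)$ for each of $x=u,v,w$. Then $\Out(A_\Gamma)$ is
not linear.
\end{theorem}

\begin{proof}
Let $G=\langle u,v,w\rangle$. A vertex outside $C$ which is adjacent to
a vertex of $C$ lies in $\st(u)\cap\st(v)\cap\st(w)$, so it commutes
with $G$. For $g\in G$ there is therefore an automorphism $\gamma_g$
which sends each $c\in C$ to $g^{-1}cg$ and fixes the other vertices.
Since $u,v,w\notin C$, we have $\gamma_g\gamma_h=\gamma_{gh}$. The
transvection $\tau$ with $\tau(v)=vw$ preserves $G$ and satisfies
$\tau\gamma_g\tau^{-1}=\gamma_{\tau(g)}$. We obtain a homomorphism
\[
G\rtimes_\tau\Z\longrightarrow\Out(A_\Gamma),\qquad
g\mapsto[\gamma_g],\quad t\mapsto[\tau].
\]

By Corollary~\ref{cor:shear}, it suffices to show that this is injective
on $H=\langle w,u\rangle$. Suppose that $\gamma_g=\iota_h$, with $g\in H$
and $h\in A_\Gamma$. Choose $c\in C$, and let $r$ be the retraction of
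$A_\Gamma$ onto $\langle w,u,c\rangle$, which is free of rank $3$. Since
$\gamma_g$ fixes $w$ and $u$, the element $r(h)$ commutes with both of
them, so $r(h)=1$. Applying $r$ to $g^{-1}cg=hch^{-1}$ gives
$g^{-1}cg=c$, and hence $g=1$.
\end{proof}

\begin{corollary}
Let $A$ be a free product of $m\geq 1$ nontrivial finitely generated
free abelian groups, and suppose that $A\not\cong F_3$. Then $\Out(A)$
is linear if and only if $m\leq 2$.
\end{corollary}

\begin{proof}
Let $m\geq 3$. If some factor has rank at least $2$, take $v,w$ in that
factor and $u$ in a second factor, and let $C$ be a basis of a third.
Then Theorem~\ref{thm:out} applies. Otherwise $A=F_m$ with $m\geq 4$,
and $\Out(F_m)$ contains the nonlinear group $\Aut(F_3)$.

For $m\leq 2$ we use Day's theorem \cite{Day} that the kernel of
$\Aut(A_\Gamma)\to\GL_n(\Z)$ is generated by partial conjugations and by
the automorphisms which multiply a vertex by the commutator of two
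vertices dominating it. When $\Gamma$ is a disjoint union of at most two
complete graphs, the former are inner and the latter are trivial. Hence
$\Out(A)$ embeds in $\GL_n(\Z)$.
\end{proof}

\subsection{Free products}

The method of Formanek and Procesi applies to $\Aut(G*\Z)$ when $G$ is
not virtually solvable; see \cite{BM}. Shears deal with nilpotent
factors, and they do not require an infinite cyclic factor.

\begin{proposition}
Let $G_1$ be a finitely generated torsion-free nilpotent group which is
not cyclic, and let $G_2$ be any nontrivial group. Then $\Aut(G_1*G_2)$
is not linear.
\end{proposition}

\begin{proof}
We first find a shear $(\tau,v,w)$ of $G_1$ with $w\neq 1$. If $G_1$ is
abelian, take a transvection. Otherwise choose a noncentral element $v$
of the second center of $G_1$ and an element $x$ which does not commute
with $v$. Set $\tau=\iota_x$ and $w=v^{-1}xvx^{-1}$. Then $w$ is central
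and nontrivial, and we have a shear.

Extend $\tau$ by the identity on $G_2$. It fixes
$H=\langle w\rangle*G_2$ pointwise, and $H$ has trivial center. For
$N\geq 1$ and $1\neq h\in G_2$, the elements $w^N$ and $hw^Nh^{-1}$
generate a free group of rank $2$. Hence Corollary~\ref{cor:shear}
applies.
\end{proof}

\subsection{Three-manifolds}

Wu and Ye \cite{WY} have recently announced that $3$-manifold groups are
linear. Our last result, which does not depend on theirs, shows that
linearity can fail for an extension of such a group by $\Z$, even when
the manifold is closed and aspherical.

\begin{proposition}
Let $\Sigma$ be a torus with an open disk removed, and let $X$ be the
exterior of a hyperbolic knot in $S^3$. Let $M$ be obtained by gluing
$\Sigma\times S^1$ to $X$ by any diffeomorphism of their boundaries.
Then $\Aut(\pi_1M)$ is not linear, and there is a closed aspherical
$4$-manifold which fibers over $S^1$ with fiber $M$ and whose
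fundamental group is not linear.
\end{proposition}

\begin{proof}
Both pieces are aspherical and have incompressible boundary. Thus $M$ is
aspherical, and $\pi_1M$ is the amalgam of their fundamental groups
along $\Z^2$. Choose the base point on the gluing torus, and write
$\pi_1(\Sigma\times S^1)=\langle v,v'\rangle\times\langle w\rangle$. The
fiber class $w$ is peripheral, so it is a nontrivial element of
$H=\pi_1X$.

Since $\partial\Sigma$ is null-homologous, there is a smooth map
$f\colon\Sigma\to S^1$ which equals $1$ near $\partial\Sigma$ and has
degree $1$ on $v$. Define a diffeomorphism of $M$ by
$(p,z)\mapsto(p,f(p)z)$ on $\Sigma\times S^1$ and by the identity on
$X$. The induced automorphism $\tau$ sends $v$ to $vw$ and fixes $H$
pointwise, so $(\tau,v,w)$ is a shear.

The group $H$ is a lattice in $\operatorname{PSL}_2(\C)$. It is
therefore Zariski dense and has no nontrivial nilpotent normal subgroup.
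By Corollary~\ref{cor:shear}, neither $\Aut(\pi_1M)$ nor
$\pi_1M\rtimes_\tau\Z$ is linear. The latter is the fundamental group of
the mapping torus of the diffeomorphism.
\end{proof}

%*********************************************************************
\end{document}
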